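\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{{\it Proof.\/}}{$\Box$\vskip 0.08in}
\newenvironment{remark}{{\it Remark.\/}}{\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\begin{center}
{\huge Counting alternating links by determinant}\\[0.2in]
Claude. Autonomous unpublished manuscript\\[0.2in]
\end{center}
\begin{abstract}
\noindent The number of non-split alternating links of determinant at most $d$
is shown to grow polynomially: it is $d^{\gamma+o(1)}$ for a constant
$13/4\le\gamma\le 8$.
\end{abstract}

\section*{Introduction}

A classical theorem of C.~Bankwitz \cite{ba} and R.~Crowell \cite{cr} says that
the determinant of a non-split alternating link is at least its crossing number.
Hence the number $a(d)$ of such links with determinant at most $d$ is finite.
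J.~Greene and A.~Levine \cite{gl} extended this finiteness to strong L-spaces,
and Greene \cite{g1} conjectured it for quasi-alternating links. How fast does
$a(d)$ grow? The crossing number bound gives an estimate which is exponential in
$d$. A.~Stoimenow \cite{st} proved that the determinant is at least exponential
in the twist number, and from this one obtains $a(d)\le d^{O(\log d)}$. We know
of no better bound in the literature. Here we prove that
\[
a(d)\le d^8\qquad\mbox{and}\qquad a(d)=d^{\gamma+o(1)}
\]
for a constant $\gamma\ge 13/4$.\footnote{We do not obtain an upper bound for
all strong L-spaces or for quasi-alternating links. The first would follow from
a positive answer to \cite[Question 1.2]{gl}, which asks whether every strong
L-space is the branched double cover of an alternating link. Neither that
question nor Greene's conjecture is settled here.}

Section~\ref{s1} recalls how alternating links are described by labelled plane
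graphs. Section~\ref{s2} bounds the number of spanning trees from below in terms
of the size of the graph and the product of its labels. In Section~\ref{s3} we
deduce the results on $a(d)$. Section~\ref{s4} treats arbitrary links, with the
determinant replaced by the least number of spanning trees of a diagram.

\section{Spanning trees and twist graphs}\label{s1}

Links are unoriented and considered up to isotopy. Diagrams and plane graphs lie
in $S^2$. We write $\mu(L)$ for the number of components of a link $L$, and
$\tau(G)$ for the number of spanning trees of a graph $G$.

A connected diagram with a chessboard coloring is determined by its black graph
together with a sign on each edge. For a connected plane graph $G$, let $L(G)$
be the link obtained by taking all signs positive. The links $L(G)$ are exactly
the non-split alternating links, and
\begin{equation}\label{f1}
\det L(G)=\tau(G)
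\end{equation}
(see \cite{cr,th}). The dual graph $G^*$ gives the mirror image, and its
spanning trees are the complements of those of $G$.

A connected graph is {\it nonseparable} if it has at least two edges, no loop
and no cut vertex. This property is preserved by duality. The link $L(G)$ is an
iterated connected sum of the links of the blocks of $G$, and $\tau$ is
multiplicative over the blocks. Loops and bridges contribute unknots, so only
the nonseparable blocks matter.

A {\it twist graph} is a nonseparable plane graph $\Gamma$ in which each edge
$e$ carries an integer $n_e\ge1$, and each edge with $n_e\ge2$ is marked as
either {\it multiple} or {\it serial}. Its {\it expansion} $\widehat\Gamma$ is
obtained by replacing a multiple edge $e$ by $n_e$ parallel edges, and a serial
edge $e$ by a path of length $n_e$. Thus each edge of $\Gamma$ stands for a box
containing $n_e$ half twists. Let $P$ be the set of edges which are not serial,
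and $S$ the set of edges which are not multiple. The edges with $n_e=1$ lie in
both sets. Summing over the spanning trees $T$ of $\Gamma$, we have
\begin{equation}\label{f2}
\tau(\widehat\Gamma)=\sum_T\ \prod_{e\in P\cap T}n_e\prod_{e\in S\setminus T}n_e .
\end{equation}
We call $\Gamma$ {\it reduced} if no two edges of $P$ are parallel in $\Gamma$
and no two edges of $S$ are parallel in $\Gamma^*$. This is the graph version of
a twist-reduced diagram (compare \cite{la}), and the next lemma is standard.

\begin{lemma}\label{l1.1}
Let $G$ be a nonseparable plane graph. Then $L(G)$ is either a $(2,\pm n)$ torus
link with $n\ge2$, or equal to $L(\widehat\Gamma)$ for a reduced twist graph
$\Gamma$.
\end{lemma}
\begin{proof}
Begin with $\Gamma=G$ and all $n_e=1$. Suppose that $e,f\in P$ are parallel. If
$\Gamma$ has no other edge, we have a torus link. Otherwise choose one of the
disks bounded by $e\cup f$. The part of $\Gamma$ inside it describes a tangle,
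and $n_e$ flypes carry the crossings of $e$ across this tangle. Each flype
reflects the contents of the disk, exchanging the two ends of $f$. Afterwards
$e$ and $f$ can be merged into one multiple edge with label $n_e+n_f$. The new
graph has the cycle matroid of $\Gamma\setminus e$, so it is again nonseparable.
Two edges of $S$ which are parallel in $\Gamma^*$ are treated dually. Each step
lowers the number of edges, so the process ends.
\end{proof}

If $\Gamma$ has $t$ edges, then
\begin{equation}\label{f3}
\mu(L(\widehat\Gamma))\le t+1 .
\end{equation}
Indeed, a spanning tree of $\Gamma$ tells us how to reconnect the four ends of
each box so as to obtain a single circle, and reconnecting one box changes the
number of components by at most one.

\section{A lower bound for the number of spanning trees}\label{s2}

Let $B(\Gamma)$ be the convex hull of the indicator vectors $1_T$ of the
spanning trees of $\Gamma$. Put $h(x)=-x\log x-(1-x)\log(1-x)$. Every point of
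$B(\Gamma)$ yields a lower bound for sums like (\ref{f2}). The following lemma
and its proof are a special case of work of N.~Anari, S.~Oveis Gharan and
C.~Vinzant \cite{aov}.

\begin{lemma}\label{l2.1}
Let $\Gamma$ be a nonseparable plane graph, let $p_e,q_e>0$ for each edge $e$,
and put $w(T)=\prod_{e\in T}p_e\prod_{e\notin T}q_e$. For every
$x\in B(\Gamma)$,
\[
\log\sum_Tw(T)\ \ge\ \sum_e\Big(x_e\log p_e+(1-x_e)\log q_e+\tfrac12h(x_e)\Big).
\]
\end{lemma}
\begin{proof}
By continuity we may take $x$ in the relative interior of $B(\Gamma)$. Then
$0<x_e<1$ for all $e$, and the function
$y\mapsto\sum_T\exp\langle y,1_T-x\rangle$ attains its minimum. Put
$\lambda_e=\exp y_e$ at a minimum point, and let $\nu$ be the probability
measure on spanning trees with $\nu(T)$ proportional to
$\prod_{e\in T}\lambda_e$. The vanishing of the gradient says that a
$\nu$-random tree contains $e$ with probability $x_e$. Let
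$H=-\sum_T\nu(T)\log\nu(T)$.

By the matrix-tree theorem, $g(z)=\sum_T\nu(T)\prod_{e\in T}z_e$ is a positive
multiple of the determinant of a matrix which is linear in $z$ and positive
semidefinite for $z\ge0$. Hence $\log g$ is concave on $\{z\ge0:\ g(z)>0\}$. For
a $\nu$-random tree $T$, put $Z_e=1/x_e$ if $e\in T$ and $Z_e=0$ otherwise. Then
$\mathbb EZ=(1,\dots,1)$ and $g(Z)=\nu(T)\prod_{e\in T}x_e^{-1}$. Jensen's
inequality gives
\[
0=\log g(\mathbb EZ)\ \ge\ \mathbb E\log g(Z)=-H-\sum_ex_e\log x_e .
\]
The complement of $T$ is a random spanning tree of $\Gamma^*$ with weights
$\lambda_e^{-1}$, so in the same way $H\ge-\sum_e(1-x_e)\log(1-x_e)$. Thus
$H\ge\frac12\sum_eh(x_e)$. The lemma now follows from
\[
\log\sum_Tw(T)=\log\mathbb E\,\frac{w(T)}{\nu(T)}\ \ge\ \mathbb E\log w(T)+H .
\]
\end{proof}

We need a point $x$ at which every edge makes a definite contribution. Planarity
provides one.

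\begin{lemma}\label{l2.2}
If $\Gamma$ is a reduced twist graph, there is $x\in B(\Gamma)$ with
$x_e\ge1/3$ for all $e\in P$ and $x_e\le2/3$ for all $e\in S$.
\end{lemma}
\begin{proof}
Let $E$ be the edge set and $r$ the rank function of $\Gamma$. We use the
following results of J.~Edmonds \cite{ed}. The convex hull of the indicator
vectors of the forests of $\Gamma$ is
\[
F(\Gamma)=\Big\{y\ge0:\ \sum_{e\in A}y_e\le r(A)\mbox{ for all }A\subset E\Big\}.
\]
Its face with coordinate sum $r(E)$ is $B(\Gamma)$. For any vector $u\ge0$, all
maximal elements of $\{y\in F(\Gamma):\ y\le u\}$ have the same coordinate sum.

Every $A\subset P$ is the edge set of a simple planar graph, so $\#A\le3r(A)$.
Hence $\frac131_P\in F(\Gamma)$. Dually $\frac131_S\in F(\Gamma^*)$, so
$\frac131_S$ lies below a point of $B(\Gamma^*)$. That point is $1_E-y$ for some
$y\in B(\Gamma)$. With $u=1_E-\frac131_S$ we have $y\le u$. Therefore the
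maximal elements of $F(\Gamma)$ below $u$ have coordinate sum $r(E)$ and belong
to $B(\Gamma)$. Since $\frac131_P\le u$, one of them lies above $\frac131_P$.
\end{proof}

\begin{theorem}\label{t2.3}
For every reduced twist graph $\Gamma$,
\[
\tau(\widehat\Gamma)^6\ \ge\ \prod_e\frac{27}{4}\,n_e^2 .
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l2.1} to (\ref{f2}), at the point given by Lemma~\ref{l2.2}. It
suffices to show that each edge contributes at least
$\frac16\log(27n_e^2/4)$. Note that $h(1/3)=h(2/3)=\frac13\log(27/4)$.

If $n_e=1$, the contribution is $\frac12h(x_e)$ with $1/3\le x_e\le2/3$, and the
claim holds. If $e$ is multiple, the contribution is
$x_e\log n_e+\frac12h(x_e)$. This is concave in $x_e\in[1/3,1]$, and its values
at the endpoints are $\frac16\log(27n_e^2/4)$ and $\log n_e$. The second is the
larger one because $n_e^4\ge16$. For a serial edge, replace $x_e$ by $1-x_e$.
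\end{proof}

\noindent\begin{remark}
The exponent of $n_e$ cannot be increased. If $\Gamma$ is a triangulation with
$v$ vertices and all its edges are multiple with label $n$, then
$\tau(\widehat\Gamma)=\tau(\Gamma)n^{v-1}$ and $\prod_en_e=n^{3v-6}$. When the
labels are ignored, the estimate of \cite{st} has a better constant. What we
need is the simultaneous control of all the labels.
\end{remark}

\section{Growth of the number of alternating links}\label{s3}

\begin{theorem}\label{t3.1}
We have $\sum_L(\det L)^{-8}\le7/6$, where $L$ runs through the non-split
alternating links. In particular, $a(d)\le d^8$ for all integers $d\ge1$.
\end{theorem}

A {\it pointed link} is a link with a distinguished oriented component. By a
{\it piece} we mean one of the following objects:
\begin{itemize}
\item a pointed $(2,\pm n)$ torus link with $n\ge2$;
\item a reduced twist graph $\Gamma$ together with a corner, and a direction for
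the arc of the link diagram which passes through this corner, all up to
orientation-preserving homeomorphism of $S^2$.
\end{itemize}
A piece $Q$ determines a pointed link, with $\mu(Q)$ components say. We put
$\tau(Q)=n$ in the first case and $\tau(Q)=\tau(\widehat\Gamma)$ in the second.
Every component of $L(\widehat\Gamma)$ passes through a corner of $\Gamma$. So
by Lemma~\ref{l1.1}, every pointed link $L(G)$ with $G$ nonseparable comes from
a piece $Q$, and $\tau(Q)$ is its determinant.

\begin{lemma}\label{l3.2}
Let $\beta=7/6$. Then $\sum_Q\tau(Q)^{-8}\beta^{\mu(Q)-1}\le1/7$, the sum being
taken over all pieces.
\end{lemma}
\begin{proof}
For each $n$ there are at most eight pieces of the first kind. Together they
contribute at most $8\beta(\zeta(8)-1)<0.039$.

W.~Tutte \cite{tu} showed that the number of nonseparable plane graphs with $t$
edges and a distinguished corner is
\[
m_t=\frac{2\,(3t-3)!}{t!\,(2t-1)!}\qquad(t\ge2).
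\]
By Theorem~\ref{t2.3} and (\ref{f3}), the pieces of the second kind contribute
at most $2\sum_{t\ge2}m_t(\beta W)^t$, where
\[
W=\Big(\frac{27}{4}\Big)^{-4/3}\Big(1+2\sum_{n\ge2}n^{-8/3}\Big).
\]
Since $(27/4)^{-1/3}<0.53$ and $\zeta(8/3)<1.3$, we have $\beta W<4/27$. Put
$b_t=m_t(4/27)^t$. Then $b_2=16/729$ and
\[
\frac{b_{t+1}}{b_t}=\frac{(t-\frac13)(t-\frac23)}{(t+1)(t+\frac12)}
\le\frac{(t-\frac13)(t-\frac23)}{(t+\frac23)(t+\frac13)} .
\]
So $(t-\frac13)(t-\frac23)\,b_t$ decreases with $t$, and
$t(t-1)\,b_t\le\frac{20}{9}b_2<0.049$. It follows that $\sum_{t\ge2}b_t<0.049$.
The total is less than $0.039+0.098<1/7$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t3.1}.}
For each piece, orient and number the components of its link once and for all,
respecting the given direction. We define {\it descriptions} of pointed links
recursively. The empty description has depth $0$ and weight $1$, and it
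describes the unknot. A nonempty description of depth at most $k$ consists of a
piece $Q$ and, for each component of its link, a description of depth at most
$k-1$. It describes the link obtained by connect summing these $\mu(Q)$ pointed
links to the respective components, pointed as $Q$ is. Its weight is
$\tau(Q)^{-8}$ times the product of their weights.

Let $Z_k$ be the total weight of the descriptions of depth at most $k$. Then
$Z_0=1$. If $Z_{k-1}\le\beta$, Lemma~\ref{l3.2} gives
\[
Z_k=1+\sum_Q\tau(Q)^{-8}Z_{k-1}^{\mu(Q)}\le1+\beta/7=\beta .
\]
Hence all descriptions together have weight at most $7/6$.

A non-split alternating link $L$ is an iterated connected sum of links of
nonseparable graphs. The summands and the components of $L$ are the vertices of
a tree, in which each summand is joined to the components it contributes to.
Rooting this tree at a component yields a description of $L$ of weight
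$(\det L)^{-8}$. This proves the first assertion. The unknot contributes $1$ to
the sum, so $a(d)\le1+d^8/6$, which gives the second. $\Box$\vskip 0.08in

\begin{theorem}\label{t3.3}
The limit $\gamma=\lim_{d\to\infty}\log a(d)/\log d$ exists.
\end{theorem}
\begin{proof}
Fix $D\ge1$. Let $R_0,\dots,R_{m+1}$ be a linear chain of unknots, that is, a
connected sum of $m+1$ Hopf links. Given non-split alternating links
$L_1,\dots,L_m$ of determinant at most $D$, connect sum $L_i$ to $R_i$ for
$1\le i\le m$. The result is a non-split alternating link $L$ with
$\det L\le2(2D)^m$.

The triple $(L,R_0,R_{m+1})$ determines the sequence $L_1,\dots,L_m$. To see
this, note that $R_1,\dots,R_m$ are precisely those other components whose
removal allows $R_0$ and $R_{m+1}$ to be separated by a sphere in the link
complement: removing any further component leaves the chain of nonzero linking
numbers intact. These linking numbers also determine the order of the $R_i$.
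Finally, $L_i$ is the non-split part of $L\setminus(R_{i-1}\cup R_{i+1})$ which
contains $R_i$.

The branched double cover $\Sigma(L)$ has
$\dim H_1(\Sigma(L);\mathbb Z/2)=\mu(L)-1$, so $\mu(L)\le1+\log_2\det L$.
Therefore
\[
a\big(2(2D)^m\big)\ \ge\ \frac{a(D)^m}{\big(2+m\log_2(2D)\big)^2}.
\]
As $a$ is monotone, letting $m\to\infty$ gives
\[
\liminf_{d\to\infty}\frac{\log a(d)}{\log d}\ \ge\ \frac{\log a(D)}{\log(2D)} .
\]
Now take the upper limit as $D\to\infty$.
\end{proof}

Two-bridge links show that $\gamma\ge2$. A better bound holds already for the
branched double covers. We use a theorem of Greene \cite{g3}: if $G$ and $G'$
are connected plane graphs without loops and bridges, and $\Sigma(L(G))$ and
$\Sigma(L(G'))$ are homeomorphic as oriented manifolds, then $G$ and $G'$ have
isomorphic cycle matroids.

\begin{theorem}\label{t3.4}
Let $Y$ run through the oriented homeomorphism types of branched double covers
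of non-split alternating links. Then $\sum_Y(\#H_1(Y))^{-13/4}$ diverges. In
particular, $\gamma\ge13/4$.
\end{theorem}
\begin{proof}
For coprime $p,q\ge1$ there is a two-terminal network $N(p,q)$ with $p$ spanning
trees and $q$ spanning forests consisting of two trees which separate the
terminals. It is built from a single edge by the Euclidean algorithm: adding an
edge in parallel sends $(p,q)$ to $(p+q,q)$, and adding one in series sends
$(p,q)$ to $(p,p+q)$. If all edges have conductance $1$, series and parallel
reductions turn $N(p,q)$ into one edge of conductance $p/q$.

Take a simple $3$-connected plane graph $\Gamma$ with $t$ edges and a
distinguished corner. By \cite{tu} there are $4^{t+o(t)}$ choices. Replace each
edge $e$ by a network $N(p_e,q_e)$. The resulting graph $G$ is nonseparable, and
\[
\tau(G)=\sum_T\prod_{e\in T}p_e\prod_{e\notin T}q_e\le\prod_e(p_e+q_e).
\]

Suppose that two such graphs $G$ and $G'$, with the same $t$, give the same
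manifold. By Greene's theorem their cycle matroids are isomorphic. Use the
isomorphism to transfer to $G'$ a sequence of series and parallel reductions
which leads from $G$ to $\Gamma$. Since $\Gamma'$ is simple and
$3$-edge-connected, every cycle or bond with two edges lies in a single network,
and this remains true after each reduction. At the end $t$ edges are left, hence
one from each network. So $\Gamma$ and $\Gamma'$ have isomorphic cycle matroids,
and the isomorphism preserves the numbers $p_e/q_e$. By Whitney's theorems on
$3$-connected graphs, it is induced by a homeomorphism of $S^2$. Allowing for
the corner and for a reflection, at most $4t$ of our choices give the same
manifold.

With $s=13/4$ and Euler's function $\varphi$, the series in the theorem is thus
at least
\[
\frac{4^{t+o(t)}}{4t}\Big(\sum_{n\ge2}\frac{\varphi(n)}{n^s}\Big)^t
=\frac{4^{t+o(t)}}{4t}\Big(\frac{\zeta(9/4)}{\zeta(13/4)}-1\Big)^t .
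\]
This tends to infinity with $t$, because $\zeta(9/4)>1.455$ and
$\zeta(13/4)<1.16$. If $\gamma$ were smaller than $13/4$, the series would
converge.
\end{proof}

These manifolds are strong L-spaces by \cite{g2}. So we also obtain a limit on
any effective form of the finiteness theorem of \cite{gl}:

\begin{corollary}
For $s<13/4$, the number of strong L-spaces $Y$ with $\#H_1(Y)\le d$ is not
$O(d^s)$.
\end{corollary}

\section{Spanning trees of arbitrary diagrams}\label{s4}

For a non-split link $L$, let $\kappa(L)$ be the least number of spanning trees
of the black graph of a diagram of $L$. The determinant is the absolute value of
a signed count of these trees. Hence $\kappa(L)\ge\det L$, with equality for
alternating links by (\ref{f1}).

\begin{theorem}\label{t4.1}
For every integer $d\ge1$, at most $d^{10}$ non-split links $L$ satisfy
$\kappa(L)\le d$.
\end{theorem}
\begin{proof}
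Choose a diagram which realizes $\kappa(L)$, and apply the procedure of
Lemma~\ref{l1.1} to each nonseparable block of its black graph. Each edge of a
twist graph now also carries a sign, which is shared by all crossings in its
box. Flypes do not change the number of spanning trees.

Suppose that two edges which are to be merged have opposite signs. After the
flypes, a second Reidemeister move removes two crossings from the diagram of
this summand. It either disconnects that diagram, so that $L$ is split, or it
lowers its number of spanning trees. In the second case, forming the connected
sum again gives a diagram of $L$ with fewer than $\kappa(L)$ spanning trees.
Both cases are impossible.

Thus $L$ has a description by signed pieces $Q$ with $\prod\tau(Q)=\kappa(L)$.
Repeat the proofs of Lemma~\ref{l3.2} and Theorem~\ref{t3.1} with the exponent
$10$ in place of $8$. The contribution of the torus links decreases. Because of
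the signs, $W$ is replaced by
\[
W'=2\Big(\frac{27}{4}\Big)^{-5/3}\big(2\zeta(10/3)-1\big).
\]
From $(27/4)^{-2/3}<0.29$ and $\zeta(10/3)<1.21$ we get $\beta W'<4/27$, and the
rest of the argument is unchanged. Hence $\sum_L\kappa(L)^{-10}\le7/6$, and the
theorem follows as before.
\end{proof}

\noindent\begin{remark}
By \cite{we} and \cite{ck}, the reduced Khovanov homology of $L$ is computed by
a complex with $\kappa(L)$ generators. Theorem~\ref{t4.1} says that only
polynomially many links have a spanning tree complex of bounded rank. The rank
of the complex cannot be replaced by the rank of its homology: there are
infinitely many knots whose reduced Khovanov homology has rank $25$ \cite{gw}.
\end{remark}

\end{document}
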